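\documentclass[prd,a4paper,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} {\itshape #2}\par\medskip}

\begin{document}
\title{Non-Abelian Weyl Extension of the Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang has proposed to enlarge the Standard Model by an \textbf{extended Weyl symmetry}, which locally rescales the right-handed fermion doublets. That symmetry is Abelian, and its quantum consistency was left open. We construct a non-Abelian version and prove that it is unique: the only non-Abelian connected subgroup of $SL(2,\mathbb C)$ that contains a rescaling, closes with hypercharge and does not gauge $B-L$ is the group of triangular matrices with positive diagonal. Gauging it with one complex $2\times2$ Higgs matrix gives a three-generation theory with positive kinetic terms throughout field space, arbitrary fermion masses and mixings, and a single physical scalar. We show that (i) positivity of the kinetic terms forces the electroweak group to break to electromagnetism, whatever the potential; (ii) the potential $(\phi^2-\varphi^2)^2$ is the only invariant polynomial with a stable flat vacuum; and (iii) the theory has no perturbative or global gauge anomaly. We also settle renormalizability for two-derivative actions. Any rescaling that fails to commute with the other gauge generators produces a one-loop divergence that no additional scalars, fermions or vectors can cancel.
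\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By orthogonalizing its columns, every invertible complex $2\times2$ matrix can be written as
\begin{equation}\label{qr}
\Phi=(\phi+i\varphi)\,U\,r,\qquad U\in SU(2),\qquad
r=\begin{pmatrix}\rho&y\\0&\rho^{-1}\end{pmatrix}.
\end{equation}
Here $\phi$ and $\varphi$ are real, $\rho$ is positive and $y$ is complex. The factors are unique up to a common change of sign of $\phi+i\varphi$ and $U$. For $\varphi=0$ and $r=1$, the columns of $\Phi/\sqrt2$ are the doublets $\widetilde H$ and $H$ of the Standard Model (SM). When all entries of $\Phi$ are left free, two facts stand out:
\begin{itemize}
\item The matrices $r$ form a non-Abelian group with three real parameters, in which only the identity is unitary. Gauging this group together with $SU(2)_L$ removes six of the eight real fields in $\Phi$.
\item The two remaining fields are determined by the invariant $\det\Phi=(\phi+i\varphi)^2$, whose real part is $\phi^2-\varphi^2$. A relative minus sign is thus present before any potential has been chosen.
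\end{itemize}

These facts bear on a proposal of Huang \cite{Huang}. He groups the right-handed fermions into doublets and lets a local \textit{extended Weyl symmetry} $GW(2)_R$ rescale them. His model has three new gauge fields for this symmetry and eight real scalars. Six scalars are gauged away, the other two have the potential $(\phi^2-\varphi^2)^2/4$, and ordinary Weyl symmetry $W(1)$ turns one of them into a constant.

The proposal leaves three problems. First, the rescalings are made to close by a constraint that renders them Abelian and leaves them only one parameter. Second, the fermion kinetic terms contain a matrix $\mathcal I$ that transforms under the symmetry but is set equal to unity in every gauge. Third, anomalies and renormalizability are stated to be open.

Earlier work addresses parts of these problems. Abelian Weyl extensions of the SM, including those with a second scalar, are well developed \cite{Cheng,BST,TangWu,Ghilencea}. Noncompact internal groups can be gauged with positive energy by introducing a dynamical internal metric \cite{Cahill,JL,KimZee}. The most recent treatment is Wachowski's classical analysis of $GL(n,\mathbb C)$ \cite{Wachowski}, in which this metric is an additional field and the whole of $U(n)$ is gauged. Solvable groups are familiar from supergravity, as gauge groups \cite{SS} and as coordinates on scalar manifolds \cite{Solv}. At tree level, amplitudes that stay bounded at high energy require a compact gauge algebra \cite{CLT}, and Trott has recently shown that noncompact and non-semisimple algebras describe amplitudes whose growth is only partly cancelled \cite{Trott}.

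We solve all three problems by taking the matrices $r$ of Eq.~\eqref{qr} as the extended Weyl group. To our knowledge this group has not been gauged in the electroweak sector before. It needs neither an $SU(2)_R$ nor an independent metric field, because the Higgs matrix supplies the metric. It also makes electroweak symmetry breaking independent of the potential.

The argument has four steps. Sec.~\ref{group} defines the group and proves its uniqueness. Sec.~\ref{model} derives the breaking pattern and constructs the Lagrangian. Sec.~\ref{scalar} determines the potential and the spectrum. Sec.~\ref{quantum} treats anomalies and renormalizability, the latter for an arbitrary real gauge algebra with arbitrary matter.

\section{Extended Weyl symmetry}\label{group}

\subsection{Definition of the group}

Let $T^a$ be the Hermitian generators of $SU(N)$. We call the matrices $e^{\omega_aT^a}$ with real $\omega_a$ \textit{rescalings}. They are not closed under multiplication. Ref.~\cite{Huang} obtains closure by requiring the parameter vectors of any two elements to be positive multiples of each other. At each spacetime point the elements then generate a one-parameter group, which cannot support $N^2-1$ gauge fields.

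The effect of a rescaling on the length $\psi^\dagger\psi$ is unchanged if it is followed by a unitary transformation. This freedom is enough to obtain closure without losing parameters. We define
\begin{equation}
GW(N)=\{\,b\in SL(N,\mathbb C):\ b\ \text{upper triangular},\ b_{ii}>0\,\},
\end{equation}
which is the solvable factor in the Iwasawa decomposition of $SL(N,\mathbb C)$ \cite{Iwasawa}. It has the following standard properties:
\begin{itemize}
\item It is a Lie group of real dimension $(N-1)+N(N-1)=N^2-1$, and it is non-Abelian for $N\ge2$.
\item By the Cholesky factorization, the equation $b^\dagger b=e^{2\omega_aT^a}$ is a bijection between $GW(N)$ and the set of \textit{all} rescalings. Corresponding elements change every length in the same way.
\item Each element of $SL(N,\mathbb C)$ is uniquely an element of $SU(N)$ times an element of $GW(N)$.
\end{itemize}
By the last property, the product written $SU(3)_c\odot GW(3)_c$ in Ref.~\cite{Huang} becomes $SL(3,\mathbb C)$. Gauge theories of that kind are known \cite{Cahill,Wachowski}, so we leave color unchanged.

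\subsection{Uniqueness of $GW(2)_R$}

Let $\mathbf Q_R=(u_R,d_R)^T$ and $\mathbf R=(\nu_R,e_R)^T$. We normalize hypercharge by $Q=T^3_L+Y$, so that on these doublets
\begin{equation}
Y=T^3+\tfrac12(B-L).
\end{equation}
Here $T^a=\sigma^a/2$, and we write $E_\pm=T^1\pm iT^2$. Suppose that a real Lie algebra $\mathfrak w\subset\mathfrak{sl}(2,\mathbb C)$ acting on the doublets is to be gauged. We require that
\begin{itemize}
\item[(a)] $\mathfrak w$ contains a nonzero Hermitian matrix, so that the symmetry includes a rescaling;
\item[(b)] $[iT^3,\mathfrak w]\subset\mathfrak w$, which says that $\mathfrak w$ and hypercharge together form a Lie algebra;
\item[(c)] $iT^3\notin\mathfrak w$.
\end{itemize}
If (c) failed, $B-L$ would be gauged. It acts trivially on a Higgs matrix that joins left- and right-handed doublets, so the theory would contain a second massless photon.

\result{1}{The only solutions of (a)--(c) are the one-dimensional algebra $\mathbb RT^3$ and the algebras $\mathbb RT^3\oplus\mathbb CE_\pm$. Up to the order of the doublet components, $GW(2)$ is therefore the unique non-Abelian extended Weyl group.}

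To prove this, take a nonzero Hermitian $\omega_aT^a\in\mathfrak w$. Commuting it once and twice with $iT^3$ shows that $\omega_2T^1-\omega_1T^2$ and $\omega_1T^1+\omega_2T^2$ lie in $\mathfrak w$. Their commutator is $i(\omega_1^2+\omega_2^2)T^3$. Condition (c) gives $\omega_1=\omega_2=0$, and hence $T^3\in\mathfrak w$.

The operator $\ad T^3$ has the real eigenvalues $0$ and $\pm1$, with eigenspaces $\mathbb CT^3$ and $\mathbb CE_\pm$. It preserves $\mathfrak w$, so $\mathfrak w$ is the sum of its intersections with these spaces. By (c), $\mathfrak w\cap\mathbb CT^3=\mathbb RT^3$. By (b), each space $\mathfrak w\cap\mathbb CE_\pm$ is closed under multiplication by $i$, so it is either zero or all of $\mathbb CE_\pm$. They cannot both be nonzero, because $[E_+,iE_-]=2iT^3$. The three remaining possibilities satisfy (a)--(c), which completes the proof.

The dimension of $\mathfrak w$ was not assumed. The three new gauge fields anticipated in Ref.~\cite{Huang} are thus a consequence of (a)--(c), and the product of $GW(2)_R$ with hypercharge is an ordinary semidirect product.

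\section{Extension of the SM}\label{model}

\subsection{The field variables}

The gauge group is
\begin{equation}\label{G}
SU(3)_c\times SU(2)_L\times\big(GW(2)_R\rtimes U(1)_Y\big)\times W(1).
\end{equation}
There are three generations of fermions, with left-handed doublets $\mathbf Q_L$ and $\mathbf L$. The only scalar field is a complex matrix $\Phi$ with columns $\Phi_1$ and $\Phi_2$. Let $\Omega_L\in SU(2)_L$ and $b\in GW(2)_R$, and put
\begin{equation}
\Omega_R=e^{i\theta T^3}b=\begin{pmatrix}a&\beta\\0&a^{-1}\end{pmatrix}.
\end{equation}
The fields transform linearly:
\begin{equation}\label{rules}
\begin{aligned}
\mathbf Q_L&\to e^{i\theta/6}\Omega_L\mathbf Q_L,&\qquad
\mathbf L&\to e^{-i\theta/2}\Omega_L\mathbf L,\\
\mathbf Q_R&\to e^{i\theta/6}\Omega_R\mathbf Q_R,&
\mathbf R&\to e^{-i\theta/2}\Omega_R\mathbf R,
\end{aligned}
\end{equation}
\begin{equation}\label{Phirule}
\Phi\to\Omega_L\Phi\,\Omega_R^{-1}=\Omega_L\big(a^{-1}\Phi_1,\ a\Phi_2-\beta\Phi_1\big).
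\end{equation}
In particular $d=\det\Phi$ is invariant. The factor $W(1)$ has a gauge field $\Pi_\mu$ and also acts on the spacetime metric, whose signature is $(+,-,-,-)$:
\begin{equation}
g_{\mu\nu}\to e^{-2\alpha}g_{\mu\nu},\qquad \Phi\to e^{\alpha}\Phi,\qquad
\psi\to e^{3\alpha/2}\psi,\qquad \Pi_\mu\to\Pi_\mu+\partial_\mu\alpha .
\end{equation}

The gauge fields of $GW(2)_R$ are a real field $w_\mu$ and a complex field $X_\mu$. They combine with the hypercharge field $B_\mu$ into
\begin{equation}
\mathcal A_\mu=(w_\mu+iB_\mu)T^3+X_\mu E_+,\qquad
\mathcal A_\mu\to\Omega_R\mathcal A_\mu\Omega_R^{-1}+(\partial_\mu\Omega_R)\Omega_R^{-1}.
\end{equation}
The left-handed fermions have their SM covariant derivatives. With the gluon and spin connections suppressed, the other fields have
\begin{equation}
\begin{aligned}
D_\mu\mathbf Q_R&=(\partial_\mu-\mathcal A_\mu-\tfrac i6B_\mu)\mathbf Q_R,\qquad
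D_\mu\mathbf R=(\partial_\mu-\mathcal A_\mu+\tfrac i2B_\mu)\mathbf R,\\
D_\mu\Phi&=(\partial_\mu-iW_\mu-\Pi_\mu)\Phi+\Phi\mathcal A_\mu .
\end{aligned}
\end{equation}
The curvature $\mathcal F_{\mu\nu}=\partial_\mu\mathcal A_\nu-\partial_\nu\mathcal A_\mu-[\mathcal A_\mu,\mathcal A_\nu]$ is
\begin{equation}\label{curv}
\mathcal F_{\mu\nu}=(w_{\mu\nu}+iB_{\mu\nu})T^3+X_{\mu\nu}E_+,\qquad
X_{\mu\nu}=(\partial_\mu-w_\mu-iB_\mu)X_\nu-(\mu\leftrightarrow\nu),
\end{equation}
where $w_{\mu\nu}$ and $B_{\mu\nu}$ are Abelian field strengths.

\subsection{Symmetry breaking without a potential}\label{forced}

Consider any invariant gauge kinetic term $-\frac14K_{ab}F^a_{\mu\nu}F^{b\,\mu\nu}$, where $K$ may depend on the scalar fields.

\result{2}{At every value of $\Phi$ where $K$ is finite and positive definite, the unbroken subgroup of $SU(2)_L\times(GW(2)_R\rtimes U(1)_Y)$ is conjugate to $U(1)_{EM}$. This holds for every potential, and also in the presence of any additional gauge-singlet scalars.}

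Suppose first that $\Phi_1=0$. By Eq.~\eqref{Phirule} the generator $E_+$ leaves $\Phi$ fixed. Invariance then requires $K([E_+,x],x')+K(x,[E_+,x'])=0$ for all generators $x$ and $x'$. The choice $x=T^3$, $x'=E_+$ gives
\begin{equation}\label{null}
K(E_+,E_+)=0,
\end{equation}
which contradicts positivity. Hence $\Phi_1\ne0$.

We can now use $\Omega_L$ to align $\Phi_1$ with the first axis, $a$ to normalize it, and $\beta$ to cancel the upper entry of $\Phi_2$. The determinant is preserved, so
\begin{equation}\label{normal}
\Phi\longrightarrow\diag(1,d).
\end{equation}
The stabilizer of this matrix consists of the solutions of $\Omega_L\Phi=\Phi\,\Omega_R$. The first column gives $|a|=1$ and $\Omega_L=\diag(a,a^{-1})$, and the second then gives $\beta=0$. Thus $\Omega_L=\Omega_R=e^{i\theta T^3}$, which is the group generated by $Q=T^3_L+Y$. This proves the result. If the scalar kinetic term is also positive, every broken generator has a massive gauge boson. Both a symmetric vacuum and a charge-breaking vacuum are then excluded.

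The same equations constrain the form of the theory:
\begin{itemize}
\item $K$ has Weyl weight zero. If it were polynomial in $\Phi$ it would be constant, and Eq.~\eqref{null} would hold everywhere. A non-polynomial Lagrangian is unavoidable.
\item By Formula \eqref{normal}, invariant functions of $\Phi$ depend only on $d$. Those of positive Weyl weight, such as the squared Planck mass, vanish at $d=0$. We therefore take the field space to be $GL(2,\mathbb C)$, where Eq.~\eqref{qr} applies.
\end{itemize}

\subsection{The Lagrangian}\label{lag}

Uniqueness of the factorization \eqref{qr} turns Eq.~\eqref{Phirule} into
\begin{equation}
U\to\Omega_LUe^{-i\theta T^3},\qquad r\to e^{i\theta T^3}r\,\Omega_R^{-1},
\end{equation}
with $\phi$ and $\varphi$ unchanged. The matrix needed in the fermion kinetic terms is now a function of the Higgs field:
\begin{equation}
\mathcal I=\frac{\Phi^\dagger\Phi}{|\det\Phi|}=r^\dagger r,\qquad
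\mathcal I\to(\Omega_R^{-1})^\dagger\,\mathcal I\,\Omega_R^{-1}.
\end{equation}
Following the method of nonlinear realizations \cite{CCWZ}, we define
\begin{equation}\label{hat}
\widehat{\mathbf Q}_R=r\mathbf Q_R,\qquad \widehat{\mathbf R}=r\mathbf R,\qquad
r\mathcal A_\mu r^{-1}+(\partial_\mu r)r^{-1}=(\hat w_\mu+iB_\mu)T^3+\hat X_\mu E_+ .
\end{equation}
The hatted fields transform like the original ones with $\Omega_R$ replaced by $e^{i\theta T^3}$. They are therefore inert under $GW(2)_R$. The hatted fermions have the SM hypercharges, $\hat w$ has $Y=0$, and $\hat X$ has $Y=1$. The curvature $r\mathcal F_{\mu\nu}r^{-1}$ is given by Eq.~\eqref{curv} with hats, and $\hat w_{\mu\nu}=w_{\mu\nu}$.

Put $\nabla_\mu=\partial_\mu-\Pi_\mu$ and $D_\mu U=\partial_\mu U-iW_\mu U+iB_\mu UT^3$. With $\zeta=\phi+i\varphi$, differentiation of Eq.~\eqref{qr} gives
\begin{equation}\label{frame}
\zeta^{-1}U^\dagger(D_\mu\Phi)\,r^{-1}=\zeta^{-1}\nabla_\mu\zeta+U^\dagger D_\mu U+\hat w_\mu T^3+\hat X_\mu E_+ .
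\end{equation}
Thus $\nabla\phi$, $\nabla\varphi$, $U^\dagger DU$, $\hat w$ and $\hat X$ are the eight real components of $D\Phi$.

Let $\kappa,\epsilon,c_w,c_X$ be positive numbers and let $\chi=(\phi^2+\kappa\varphi^2)^{1/2}$. The Lagrangian is $\mathcal L_V+\mathcal L_S+\mathcal L_F$, where
\begin{align}
\mathcal L_V={}&-\frac{\Tr\mathbf G_{\mu\nu}\mathbf G^{\mu\nu}}{2g_s^2}
-\frac{\Tr\mathbf W_{\mu\nu}\mathbf W^{\mu\nu}}{2g^2}
-\frac{B_{\mu\nu}B^{\mu\nu}}{4g'^2}
-\frac{w_{\mu\nu}w^{\mu\nu}}{4g_w^2}
-\frac{\hat X^*_{\mu\nu}\hat X^{\mu\nu}}{2g_X^2}
-\frac{\Pi_{\mu\nu}\Pi^{\mu\nu}}{4g_\Pi^2},\label{LV}\\
\mathcal L_S={}&\ \frac12(\nabla\phi)^2+\frac\kappa2(\nabla\varphi)^2
+\frac{\phi^2+\epsilon\varphi^2}{4}\Tr\big[(D_\mu U)^\dagger D^\mu U\big]
+\chi^2\Big(\frac{c_w}{2}\hat w_\mu\hat w^\mu+c_X\hat X^*_\mu\hat X^\mu\Big)-V,\label{LS}\\
\mathcal L_F={}&\ \frac i2\Big(\mathbf Q_L^\dagger\bar\sigma^\mu D_\mu\mathbf Q_L
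+\mathbf L^\dagger\bar\sigma^\mu D_\mu\mathbf L
+\mathbf Q_R^\dagger\mathcal I\sigma^\mu D_\mu\mathbf Q_R
+\mathbf R^\dagger\mathcal I\sigma^\mu D_\mu\mathbf R\Big)\nonumber\\
&-\frac{\phi}{\sqrt2}\Big(\mathbf Q_L^\dagger U\diag(Y_u,Y_d)\widehat{\mathbf Q}_R
+\mathbf L^\dagger U\diag(Y_\nu,Y_e)\widehat{\mathbf R}\Big)
-\frac\chi2\,\hat\nu_RY_M\hat\nu_R+\text{h.c.}\label{LF}
\end{align}
The Hermitian conjugate is added to every term of $\mathcal L_F$. The Yukawa couplings are arbitrary $3\times3$ matrices in generation space, with $Y_M$ symmetric. The potential $V$ is determined in Sec.~\ref{scalar}. For gravity we take the Einstein--Hilbert action of the Weyl-invariant metric $\chi^2g_{\mu\nu}$. No dimensionful constant appears.

Invariance under the group \eqref{G} can be read off directly. Since $\mathcal I=r^\dagger r$, every term can be written in fields inert under $GW(2)_R$, and in that form it is invariant under the SM group. Every term has Weyl weight four, and the contributions $\partial_\mu\alpha$ from the fermion kinetic terms cancel against their conjugates. Finally, every term is even under $(\phi,\varphi,U)\to-(\phi,\varphi,U)$, so the Lagrangian is single-valued and smooth on $GL(2,\mathbb C)$.

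\section{The second scalar field}\label{scalar}

A Minkowski vacuum requires $V=0$ by the Einstein equations, and it is stable only if it is a local minimum of $V$. These conditions fix the potential.

\result{3}{Let $V(\Phi)$ be a nonzero polynomial potential compatible with the group \eqref{G}. If it has a stable Minkowski vacuum with $d\neq0$, then after a constant phase rotation of $\Phi$,
\begin{equation}\label{V}
V=\frac\lambda4(\mathrm{Re}\det\Phi)^2=\frac\lambda4(\phi^2-\varphi^2)^2,\qquad\lambda>0 .
\end{equation}}

By Formula \eqref{normal}, $V(\Phi)=V(\diag(1,d))$, which is a polynomial in $\mathrm{Re}\,d$ and $\mathrm{Im}\,d$. Since $V$ has Weyl weight four and $d$ has weight two, this polynomial is a real quadratic form. Its gradient vanishes at the vacuum, where $d\neq0$, so the form has rank one. Hence $V=\frac\lambda4(\mathrm{Re}\,e^{i\gamma}d)^2$ for some phase $\gamma$, and the vacuum is a minimum only if $\lambda>0$. Absorbing $e^{i\gamma/2}$ into $\Phi$ gives Eq.~\eqref{V}. The potential with the other sign, $(\phi^2+\varphi^2)^2=|d|^2$, is also invariant, but it has no such vacuum.

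We now use $W(1)$ to set $\chi$ equal to a constant $f$. This is possible everywhere, because $\chi>0$ on $GL(2,\mathbb C)$. The gravitational action becomes that of Einstein, and one scalar $h$ remains:
\begin{equation}
\phi=f\sin\frac hf,\qquad \varphi=\frac f{\sqrt\kappa}\cos\frac hf .
\end{equation}
The mixing term $-\frac12\Pi^\mu\partial_\mu\chi^2$ vanishes, and we find
\begin{equation}\label{unitary}
\frac12(\nabla\phi)^2+\frac\kappa2(\nabla\varphi)^2=\frac12(\partial h)^2+\frac12f^2\Pi_\mu\Pi^\mu,\qquad
V=\frac\lambda4\Big(1+\frac1\kappa\Big)^2(\phi^2-v^2)^2,
\end{equation}
with $v^2=f^2/(1+\kappa)$. Up to signs, the vacuum is at $\phi=\varphi=v$. In the gauge $U=r=1$ the new vectors do not mix with those of the SM, and Eqs.~\eqref{LV}--\eqref{LF} give the following spectrum.

\result{4}{The only physical scalar is $h$, and the only massless vectors are the photon and the gluons. The masses are
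\begin{equation}\label{masses}
\begin{gathered}
m_h^2=2\lambda(1+\kappa^{-1})v^2,\qquad
m_W^2=\tfrac14g^2(1+\epsilon)v^2,\qquad
m_Z^2=\tfrac14(g^2+g'^2)(1+\epsilon)v^2,\\
M_X^2=c_Xg_X^2f^2,\qquad M_w^2=c_wg_w^2f^2,\qquad M_\Pi^2=g_\Pi^2f^2 .
\end{gathered}
\end{equation}
The Dirac mass matrices $vY_{u,d,\nu,e}/\sqrt2$ and the Majorana mass matrix $fY_M$ are arbitrary.}

Four features of this theory deserve attention.
\begin{itemize}
\item \textit{Positive energy}: In the gauge $\chi=f$, the scalar kinetic term is positive definite for all field values. This follows from Eqs.~\eqref{frame} and \eqref{unitary} and from $\phi^2+\epsilon\varphi^2>0$. The gauge kinetic term is positive definite because $\mathcal F\mapsto r\mathcal Fr^{-1}$ is invertible. The bosonic stress tensor is then a sum of Maxwell tensors, tensors of the form $p_\mu p_\nu-\frac12g_{\mu\nu}p^2$, and $Vg_{\mu\nu}$ with $V\ge0$. Each obeys the dominant energy condition, and so does their sum, without any linearization.

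\item \textit{The SM limit}: Let $\kappa\to\infty$ and $\epsilon\to0$ at fixed $v$. Then $\phi\to h$, the second scalar $\varphi$ tends to the constant $v$, and the new vectors become infinitely heavy. What remains is the SM with right-handed neutrinos and $H=\phi\,U(0,1)^T/\sqrt2$. Quark and lepton mixing and nonzero neutrino masses are all included.

\item \textit{An observable sign of the algebra}: The boson $X$ has unit electric charge and couples to fermions through $-\frac i2X_\mu(u_R^\dagger\sigma^\mu d_R+\nu_R^\dagger\sigma^\mu e_R)+\text{h.c.}$ Because $[E_+,iE_+]=0$, the curvature \eqref{curv} has no $XX^*$ term, and there is no magnetic coupling $B^{\mu\nu}X^*_\mu X_\nu$. The tree-level gyromagnetic ratio of $X$ is therefore $1$. For the $W_R$ of a left-right model it is $2$.

\item \textit{A stable vector}: In the gauge $\chi=f$ the action is even in $\Pi_\mu$, so $\Pi$ is massive, neutral and stable. It is a dark matter candidate of the kind studied in Ref.~\cite{TangWu}.
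\end{itemize}

\section{Quantum aspects}\label{quantum}

\subsection{Anomalies}

\result{5}{On a spin manifold, the fermion determinant of Eq.~\eqref{LF} can be defined so that it is invariant under all gauge transformations of the group \eqref{G}, including those not connected to the identity.}

We define the fermion measure with the norm that appears in the kinetic terms. In other words, we integrate over the hatted right-handed fields and the left-handed fields, each multiplied by $(f/\chi)^{3/2}$, and we regularize with the metric $(\chi/f)^2g_{\mu\nu}$. For $W(1)$ this is the prescription of Ref.~\cite{ETG}. These variables exist everywhere in field space. They and the background fields to which they couple are inert under $GW(2)_R\times W(1)$, so the determinant is invariant under this subgroup. The couplings still run, with the renormalization scale measured in units of $\chi$.

It remains to check the SM group in the presence of the new vectors. The field $\hat w$ cancels between each kinetic term and its conjugate. The hatted doublets thus couple to the connection
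\begin{equation}
iB_\mu T^3+\tfrac12\big(\hat X_\mu E_+-\hat X_\mu^*E_-\big)+\tfrac i2(B-L)B_\mu ,
\end{equation}
which takes values in $\mathfrak{su}(2)_R\oplus\mathfrak u(1)_{B-L}$. Together with the gluons and $W_\mu$, it is a particular $Spin(10)$ connection under which each generation is one $\mathbf{16}$. Every SM gauge transformation acts on it as a $Spin(10)$ gauge transformation.

In the $\mathbf{16}$ one has $\tr T^A=0$ and $\tr T^A\{T^B,T^C\}=0$ \cite{GG}, so the perturbative gauge and mixed gravitational anomalies vanish. Global anomalies are then classified by the bordism group $\Omega_5^{\rm Spin}(BSpin(10))$, which is zero \cite{GEM}. The Yukawa and Majorana terms are gauge-invariant deformations and do not change the anomaly. This proves the result.

\subsection{Renormalizability}

A non-polynomial Lagrangian need not be nonrenormalizable, since the SM itself becomes non-polynomial in polar variables. One might also hope to cancel divergences by adding fields. We therefore study an on-shell amplitude in the general flat-space theory
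\begin{equation}\label{class}
\mathcal L=-\tfrac14K_{ab}(z)F^a_{\mu\nu}F^{b\,\mu\nu}-\tfrac14\vartheta_{ab}(z)F^a_{\mu\nu}\widetilde F^{b\,\mu\nu}
+\tfrac12G_{ij}(z)D_\mu z^iD^\mu z^j-V(z)+\mathcal L_\psi .
\end{equation}
The gauge algebra $\mathfrak g$ is any finite-dimensional real Lie algebra, and the $z^i$ are any scalars. The term $\mathcal L_\psi$ is bilinear in Weyl fermions and has at most one derivative, with a field strength counted as one. All coefficients are smooth functions of $z$. We assume that the theory is gauge invariant and free of anomalies, and that all kinetic matrices are positive definite at a vacuum $z_0$. With gravity switched off, $\Pi$ is a free field and the rest of our model is of this form.

Choose a basis of $\mathfrak g$ in which $K(z_0)=1$ and the vector mass matrix is diagonal. A basis element $x$ of mass $M$ displaces the vacuum by $Mn$, where $n$ is a unit vector in field space. Let a prime denote the derivative along $n$. Gauge invariance of the first term of Eq.~\eqref{class} gives
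\begin{equation}\label{S}
MK'=-S_x,\qquad S_x=\ad x+(\ad x)^T .
\end{equation}
If $\mathfrak g$ has no positive definite invariant form, then $S_x\neq0$ for some basis element, and Eq.~\eqref{S} shows that its boson is massive.

\result{6}{At high energy $E$ and fixed angle, the one-loop amplitude for four longitudinal $x$ bosons has the logarithmic ultraviolet divergence
\begin{equation}\label{div}
\mathcal M_{\rm div}=\frac{\ln\Lambda}{16\pi^2}\Big[\mathcal D\,(s^2+t^2+u^2)+O(E^3)\Big],\qquad
\mathcal D\ge\frac{\tr S_x^4}{8M^4}.
\end{equation}
If $S_x\ne0$, it cannot be removed by any counterterm of the form \eqref{class}. Within this class, one-loop renormalizability thus requires $\mathfrak g$ to be the Lie algebra of a compact group.}

\subsubsection{Reduction to the ungauged theory}

We use the 't~Hooft--Feynman gauge. A vertex with $k_v$ derivatives and $n_v$ fermion legs has $k_v+n_v/2\le2$. A diagram with $L$ loops and only bosonic external legs has momentum degree \cite{Weinberg}
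\begin{equation}\label{count}
2L+2+\sum_v\big(k_v+\tfrac12n_v-2\big)\le2L+2 .
\end{equation}
The equivalence theorem \cite{CLT,HKL} expresses the longitudinal amplitude as a sum of two parts. One is the amplitude of the corresponding Goldstone bosons, times an energy-independent factor equal to one at tree level. The other consists of terms in which at least one leg is a vector contracted with a polarization of order $M/E$.

It follows that the tree amplitude is $O(E^2)$ in every theory of the form \eqref{class}. Counterterms enter at this order through tree diagrams, so they cannot cancel an $E^4$ divergence.

It also follows that the $E^4$ divergence is that of the Goldstone amplitude, computed with massless propagators and with the vertices that saturate Eq.~\eqref{count}. Tadpoles and corrections to external legs only multiply tree diagrams and do not reach this order. The saturating vertices are those of the \textit{ungauged} theory, which has Abelian field strengths, ordinary derivatives, and no potential or fermion mass terms.

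In Riemann normal coordinates at $z_0$, the ungauged theory has no cubic vertex with two or more scalar legs. Only one-particle irreducible diagrams therefore contribute. They are generated by the one-loop action in the background
\begin{equation}
z^i=n^i\eta(x),\qquad\Box\eta=0,\qquad F^a_{\mu\nu}=0,\qquad\psi=0 .
\end{equation}
This background is an exact solution, because it lies along a geodesic. Scalar, fermion and vector fluctuations around it do not mix.

\subsubsection{The three determinants}

We work in Euclidean signature and use the standard formula
\begin{equation}\label{heat}
\tfrac12\Tr\ln(-\Box+\mathcal E)\big|_{\rm div}=-\frac{\ln\Lambda}{32\pi^2}\int\tr\mathcal E^2 .
\end{equation}

For the \textit{scalars}, a frame parallel along the geodesic gives $\mathcal E=-\mathcal R\,(\partial\eta)^2$. Here $\mathcal R_{ij}=R_{ikjl}n^kn^l$ is a symmetric matrix built from the curvature of $G_{ij}$.

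For the \textit{fermions}, the background enters through a kinetic matrix depending on $\eta$ and a connection proportional to $\partial_\mu\eta$. A connection pulled back from a line is flat. An $\eta$-dependent linear redefinition therefore makes the fermions free, and they contribute no logarithmic divergence.

For the \textit{vectors}, the divergence was computed by Osborn for one field \cite{Osborn} and by Grasso, Kuzenko and Pinelli for several \cite{GKP}. We derive the special case that we need. Put $\tau=K+i\vartheta$, with $\tau(z_0)=1$ after a total derivative is dropped. In terms of the self-dual and anti-self-dual field strengths, the action is $\frac14\int(F_+\tau F_++F_-\bar\tau F_-)$.

At each nonzero momentum, the transverse potential is mapped isomorphically to $F_+$ and to $F_-$, with $|F_+|=|F_-|$. Hence $F_-=\mathcal PF_+$, where $\mathcal P$ is unitary, has degree zero in momentum, and does not act on the index $a$. Up to a constant, the one-loop action is $\Gamma_V=\frac12\Tr\ln(\tau+\mathcal P^\dagger\bar\tau\mathcal P)$. With $\mathcal Z=(\tau-1)(\tau+1)^{-1}$ and $\mathcal Y=\mathcal P^\dagger\bar{\mathcal Z}\mathcal P$, we have the identity
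\begin{equation}
\tau+\mathcal P^\dagger\bar\tau\mathcal P=2(1-\mathcal Z)^{-1}(1-\mathcal Z\mathcal Y)(1-\mathcal Y)^{-1}.
\end{equation}
The outer factors have ultralocal determinants, which contain no logarithmic divergence. Thus
\begin{equation}\label{GV}
\Gamma_V=-\tfrac12\Tr\mathcal Z\mathcal Y-\tfrac14\Tr(\mathcal Z\mathcal Y)^2+O(\eta^6).
\end{equation}

Expand $\mathcal Z=\mathcal Z_1\eta+\frac12\mathcal Z_2\eta^2+\dots$, where $\mathcal Z_1=\tau'/2$. By locality and dimensional analysis, the divergence of the first term in Eq.~\eqref{GV} is a multiple of $\int\tr(\Box\mathcal Z\,\Box\bar{\mathcal Z})$. For $\Box\eta=0$, the quartic part of this integral is $\tr(\mathcal Z_2\bar{\mathcal Z}_2)\int(\partial\eta)^4$. The quartic part of the second term is $\tr(\mathcal Z_1\bar{\mathcal Z}_1)^2$ times a universal functional of $\eta$. Its divergence is again a multiple of $\int(\partial\eta)^4$, which is the only on-shell quartic term with four derivatives.

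One example fixes both constants. Take a single vector with $\tau=e^{2q}$ and $q$ real, so that $\mathcal Z=\tanh q$. With the gauge-fixing term $\frac12e^{-2q}[\partial_\mu(e^{2q}A_\mu)]^2$, and with the fields rescaled by $e^{q}$, the ghost and vector operators have \cite{Osborn}
\begin{equation}
\mathcal E_0=\Box q+(\partial q)^2,\qquad(\mathcal E_1)_{\mu\nu}=\mathcal E_0\delta_{\mu\nu}-2\partial_\mu\partial_\nu q .
\end{equation}
Integration by parts gives $\int(\tr\mathcal E_1^2-2\mathcal E_0^2)=2\int[(\Box q)^2+(\partial q)^4]$. In the normalization of Eq.~\eqref{heat}, both constants equal $2$.

Since $\mathcal Z$ is symmetric, $\bar{\mathcal Z}=\mathcal Z^\dagger$. Adding the three contributions, we obtain
\begin{equation}\label{D}
\Gamma_{\rm div}=-\frac{\ln\Lambda}{32\pi^2}\,\mathcal D\int(\partial\eta)^4,\qquad
\mathcal D=\tr\mathcal R^2+2\tr\mathcal Z_2\mathcal Z_2^\dagger+\tfrac18\tr(\tau'\tau'^\dagger)^2 .
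\end{equation}
All three terms are nonnegative. Moreover $K'=(\tau'+\tau'^\dagger)/2$, so the triangle inequality for the Schatten $4$-norm gives $\tr(\tau'\tau'^\dagger)^2\ge\tr K'^4$. By Eq.~\eqref{S}, $\tr K'^4=\tr S_x^4/M^4$. Finally, a Lagrangian term $c(\partial\eta)^4$ gives the amplitude $2c(s^2+t^2+u^2)$. This proves Eq.~\eqref{div}.

\subsubsection{Consequences for extended Weyl symmetry}

Suppose that a generator acts on some multiplet as a Hermitian matrix that does not commute with all the other generators. Its adjoint action on these matrices is diagonalizable with real eigenvalues, not all zero. Its adjoint action on $\mathfrak g$ then also has a nonzero real eigenvalue, so it cannot be antisymmetric for any positive form. Result 6 applies, and \textit{no theory of the form \eqref{class} with a non-central rescaling is renormalizable}.

Conversely, the central case $\mathfrak w=\mathbb RT^3$ of Result 1 has a renormalizable realization. One takes the SM, written in the doublets $e^{\xi T^3}\mathbf Q_R$ and $e^{\xi T^3}\mathbf R$, together with a free Proca field $w_\mu+\partial_\mu\xi$, where $\xi$ is a Stueckelberg scalar. The question is thus decided for every algebra allowed by Result 1.

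In our model the coefficient can be given exactly. For the boson $w$, put $\ell=M_w/g_w$. The geodesic is $y=0$, $\rho=e^{\eta/2\ell}$. It lies in the factor $GW(2)$ of field space, which is a hyperbolic three-space of radius $\ell$, so $\tr\mathcal R^2=2/\ell^4$. Along it $\hat X_{\mu\nu}=\rho^2X_{\mu\nu}$, so $\mathcal Z=\tanh(\eta/\ell)$ for each of the two real components of $X$. Eq.~\eqref{D} gives
\begin{equation}
\mathcal D=\frac{2+0+4}{\ell^4}=\frac{6g_w^4}{M_w^4}.
\end{equation}

The model is therefore an effective theory, and Eq.~\eqref{S} also bounds its range of validity. For transverse vectors with all helicities equal to $+1$, the only tree diagram that grows with energy is scalar exchange in the $s$ channel. Each vertex has magnitude $s|\partial_i\tau_{ab}|/2$, so
\begin{equation}
\mathcal M_{ab\to cd}=-\frac s4\sum_i\partial_i\tau_{ab}\,\partial_i\bar\tau_{cd}+O(E^0).
\end{equation}
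In the normalized two-particle state proportional to $(S_x)_{ab}$, the growing term gives an $s$-wave amplitude with $|a_0|\ge s\tr S_x^2/(128\pi M^2)$. For either real component of $X$, the commutators with the generators of $w$ and $B$ give $\tr S_x^2=2(g_w^2+g'^2)$. The usual criterion $|\mathrm{Re}\,a_0|\le\frac12$, applied to this term, requires
\begin{equation}
\sqrt s\le\Big(\frac{32\pi}{g_w^2+g'^2}\Big)^{1/2}M_X\lesssim28\,M_X
\end{equation}
for $g'\simeq0.36$, whatever the values of the new couplings.

\section{Summary and discussion}

Extended Weyl symmetry has exactly one non-Abelian realization on the right-handed doublets that closes with hypercharge and does not gauge $B-L$. It is the triangular group $GW(2)$. With one complex Higgs matrix, it supplies the structure sought in Ref.~\cite{Huang}: three new gauge fields, a reduction from eight scalars to two, the potential $(\phi^2-\varphi^2)^2$, and one physical Higgs boson. The resulting theory has exact gauge invariance, positive bosonic energy and three generations with arbitrary masses. Its breaking pattern follows from positivity of the kinetic terms alone.

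Both quantum questions raised in Ref.~\cite{Huang} now have answers. There are no gauge anomalies. For two-derivative actions, an algebra allowed by Result 1 has a renormalizable realization if and only if it is the Abelian one. The obstruction, Eq.~\eqref{D}, holds for any gauge algebra and any matter in the class \eqref{class}. It is a one-loop counterpart of the tree-level compactness theorem of Refs.~\cite{CLT,Trott}. Actions with more derivatives are not covered.

Some features proposed in Ref.~\cite{Huang} do not carry over. Parity cannot exchange $SU(2)_L$ with $GW(2)_R$, because the first algebra is simple and every algebra in Result 1 is solvable. The symmetry does not forbid neutrino masses, as Eq.~\eqref{LF} shows. The boson $X$ is charged, and we have established stability only for $\Pi$.

The model also has limitations. The condition $V=0$ is the usual tuning of the cosmological constant. The choice of $\phi$ as the field in the Yukawa terms and the values $\kappa\gg1$ and $\epsilon\ll1$ are inputs, so the electroweak hierarchy is not explained. For $\epsilon>0$ the field space has no electroweak-symmetric point, which places the model among the nonlinear Higgs effective theories \cite{AJM}. In such theories multi-particle amplitudes can impose a cutoff below the bound derived here \cite{CCLS}. Determining that cutoff, and comparing the couplings of $X$ and $h$ with data, are left for future work.

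\end{document}
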